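\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{thm}

\def\cok{\operatorname{Coker}}
\def\curv{\operatorname{curv}}
\def\e{\operatorname{e}}
\def\eps{\varepsilon}
\def\Ext{\operatorname{Ext}}
\def\G{\mathcal{G}}
\def\ge{\geqslant}
\def\H{\operatorname{H}}
\def\Hom{\operatorname{Hom}}
\def\K{\mathsf{K}}
\def\le{\leqslant}
\def\m{\mathfrak{m}}
\def\q{\mathfrak{q}}
\def\rank{\operatorname{rank}}
\def\syz{\mathsf{\Omega}}
\def\Tor{\operatorname{Tor}}
\def\tr{\operatorname{\mathsf{Tr}}}
\def\V{\mathsf{V}}
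\def\ZZ{\mathbb{Z}}

\begin{document}
\title[Brauer--Thrall theorems for totally reflexive modules]{Brauer--Thrall theorems for totally reflexive modules and $n$-torsionfree modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative noetherian local ring which is not Gorenstein and has a nonfree totally reflexive module.
We prove that $R$ has indecomposable totally reflexive modules with arbitrarily many generators, and of arbitrarily large multiplicity.
This settles the first Brauer--Thrall problem for totally reflexive modules, and it follows from an effective theorem on $n$-torsionfree modules.
We also answer the second Brauer--Thrall problem affirmatively under a condition on the growth of Betti numbers.
\end{abstract}
\maketitle

\section{Introduction}

Totally reflexive modules go back to Auslander and Bridger \cite{AB}, who called them modules of G-dimension zero.
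Over a Gorenstein local ring they are the maximal Cohen--Macaulay modules.
Over any other local ring, Christensen, Piepmeyer, Striuli and Takahashi \cite{CPST} proved a dichotomy: either all totally reflexive modules are free, or there are infinitely many indecomposable ones.
Their theorem does not say how large these modules are or how they are distributed.
This leads to the following analogues of the Brauer--Thrall conjectures, whose study was begun by Christensen, Jorgensen, Rahmati, Striuli and Wiegand \cite{CJRSW}.
Let $(R,\m,k)$ be a non-Gorenstein local ring with a nonfree totally reflexive module.
\begin{enumerate}[(BT1)]
\item
Are there indecomposable totally reflexive $R$-modules of arbitrarily large size?
\item
Suppose that $k$ is infinite.
Are there infinitely many integers $r$ for which $R$ has infinitely many nonisomorphic indecomposable totally reflexive modules of size $r$?
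\end{enumerate}

In \cite{CJRSW} the size of a module $M$ is its minimal number of generators $\mu(M)$.
Both questions are answered there, even for every $r\ge1$, when $\m^3=0$ and $R$ has a nonfree cyclic totally reflexive module; for (BT2) the field $k$ is taken algebraically closed.
Celikbas, Gheibi and Takahashi \cite{CGT} use the multiplicity $\e(M)$ as the size.
They answer both questions when $R$ has an exact pair $x,y$ of zerodivisors such that $\dim R/(x,y)\ge2$ and all totally reflexive $R/(x)$-modules are free.
Other infinite families were constructed by Takahashi \cite{T} and Holm \cite{Ho}.
All these works start from special elements or ideals of $R$, and to our knowledge both questions have remained open in general.

Our first result settles (BT1) for both notions of size, with no further assumption on the ring or on its residue field.
It is proved as Corollary \ref{bt1}.

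\begin{thm}\label{1-1}
Let $R$ be a local ring which is not a complete intersection; for instance, let $R$ be non-Gorenstein.
If $R$ has a nonfree totally reflexive module, then both $\mu(-)$ and $\e(-)$ are unbounded on the indecomposable totally reflexive $R$-modules.
\end{thm}

This contains the dichotomy of \cite{CPST}, with a different proof.
The argument uses only finitely many of the vanishing conditions defining total reflexivity, and so it also gives the following effective statement, which is Corollary \ref{tf}.
Here $\eps_j$ is the $j$th deviation of $R$; these integers are unbounded unless $R$ is a complete intersection.

\begin{thm}\label{1-2}
Let $R$ be a local ring, and let $n\ge0$ and $B,j\ge1$ be integers with $\eps_j\ge2B^2+2$.
If every indecomposable $n$-torsionfree $R$-module is generated by $B$ elements, then every $(n+2j)$-torsionfree $R$-module is free.
\end{thm}

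We do not settle (BT2) in full, but we prove it in the following cases; see Theorem \ref{bt2}.
We write $\curv M=\limsup_i\beta_i(M)^{1/i}$ for the curvature of $M$, which never exceeds that of $k$.

\begin{thm}\label{1-3}
Let $R$ be a non-Gorenstein local ring with infinite residue field $k$.
Then {\rm(BT2)} has an affirmative answer, for both notions of size, if there is a nonfree totally reflexive module $X$ satisfying one of the following.
\begin{enumerate}[\rm(1)]
\item
One has $(\curv X)^3<\curv k$; for instance, the Betti numbers of $X$ are bounded by a polynomial.
\item
One has $\curv X<\curv k$ and $\curv X^\ast<\curv k$.
\item
The module $X$ is extended from a Gorenstein local ring along a flat local homomorphism.
\end{enumerate}
\end{thm}

Case (1) covers every non-Gorenstein ring with an exact zerodivisor, and hence the rings treated in \cite{CGT,CJRSW}.

Our construction resembles one of Dey and Takahashi \cite[Proposition 5.3 and Theorem 5.4]{DT}, who show that $R$ is Gorenstein as soon as the $m$-syzygy modules are closed under extensions for some $m>\operatorname{depth}R$.
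They glue a free module to a high syzygy of $k$ along a well chosen element, apply the closure property to the result, and then detect that element homologically.
We attach free modules to copies of $\syz^jk$ along elements chosen according to a given module $X$, and tensor the resulting complex with a resolution of $X$.
Closure under extensions and syzygies keeps us among totally reflexive modules.
To detect the chosen elements we use the action on $\Tor^R(k,-)$ of Gulliksen's derivations \cite{G}, that is, of the homotopy Lie algebra of $R$.
There is room for the choice thanks to Avramov's theorem on the exponential growth of the Betti numbers of $k$.

The paper is arranged as follows.
Section 2 collects definitions and known facts.
Section 3 contains the construction just described.
In Section 4 we prove Theorems \ref{1-1} and \ref{1-2}, and apply them to rings of bounded Cohen--Macaulay type.
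In Section 5 we prove Theorem \ref{1-3} and state what remains of (BT2).

\section{Preliminaries}

This section fixes our terminology and recalls the results on which the later sections depend.

\begin{conv}
From now on, $(R,\m,k)$ is a commutative noetherian local ring, modules are finitely generated, and $\otimes$ stands for $\otimes_R$.
We do not assume that $R$ is henselian.
Every module is a finite direct sum of indecomposable modules, and we never need such a decomposition to be unique.
\end{conv}

\begin{nota}
\begin{enumerate}[(1)]
\item
For a module $M$ we set $M^\ast=\Hom_R(M,R)$.
The syzygies $\syz^iM$, the transpose $\tr M$ and the Betti numbers $\beta_i(M)$ are defined by a minimal free resolution.
\item
With $d=\dim R$, we set $\e(M)=\lim_{i\to\infty}d!\,\ell(M/\m^iM)/i^d$.
This is a nonnegative integer which is additive on short exact sequences, and $\e(R)\ge1$.
\item
A {\em minimal complex} is a complex $G$ of finitely generated free modules with $G_i=0$ for $i<0$ and $\partial G\subseteq\m G$.
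We write $G_{\le i}$ for the subcomplex in degrees at most $i$, and $G_{\ge i}$ for the quotient complex in degrees at least $i$.
\end{enumerate}
\end{nota}

\begin{dfn}
For $a,b\in\ZZ_{\ge0}\cup\{\infty\}$, let $\G_{a,b}$ be the class of modules $M$ with $\Ext_R^i(M,R)=0$ for $1\le i\le a$ and $\Ext_R^i(\tr M,R)=0$ for $1\le i\le b$.
It is closed under direct summands, and $\tr$ sends the nonfree modules in $\G_{a,b}$ to nonfree modules in $\G_{b,a}$.
The modules in $\G_{0,n}$ are called {\em $n$-torsionfree}, and those in $\G_{\infty,\infty}$ {\em totally reflexive}.
\end{dfn}

The following lemma is essentially known; compare \cite[Proposition 1.1.1]{I} for (2), and \cite{He} for (3) over Gorenstein rings.
We include the proof for completeness.

\begin{lem}\label{gab}
Let $a\ge1$.
\begin{enumerate}[\rm(1)]
\item
The class $\G_{a,b}$ is closed under extensions.
\item
If $M\in\G_{a,b}$, then $\syz M\in\G_{a-1,b+1}$.
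\item
If $M\in\G_{a,b}$ is nonfree and indecomposable, then so is $\syz M$.
Among such modules, $M$ is determined up to isomorphism by $\syz M$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $0\to L\to M\to N\to0$ be exact with $L,N\in\G_{a,b}$.
As $\Ext_R^1(N,R)=0$, the map $M^\ast\to L^\ast$ is surjective.
The snake lemma then gives an exact sequence $0\to\tr N\to\tr M\oplus F\to\tr L\to0$ with $F$ free.
Apply $\Ext_R(-,R)$ to both sequences.

(2) As $\Ext_R^1(M,R)=0$, there is an exact sequence $0\to\tr M\to F\to\tr\syz M\to0$ with $F$ free.
Hence $\Ext_R^{i+1}(\tr\syz M,R)\cong\Ext_R^i(\tr M,R)$ for $i\ge1$.
Also $\Ext_R^1(\tr\syz M,R)=0$, because $\syz M$ embeds in a free module.
The remaining condition follows by dimension shifting.

(3) Put $N=\syz M$, and take an exact sequence $0\to N\xrightarrow{f}F\to M\to0$ with $F$ free and $f(N)\subseteq\m F$.
If $N$ were free, the sequence would split; so $N$ is nonfree.
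The map $f^\ast:F^\ast\to N^\ast$ is surjective.
Its kernel $M^\ast$ lies in $\m F^\ast$, since $M$ has no nonzero free summand.
Thus $f^\ast$ is a minimal free cover of $N^\ast$, and $f$ is the composite $N\to N^{\ast\ast}\xrightarrow{f^{\ast\ast}}F$.
By the uniqueness of minimal free covers, $N$ determines $M=\cok f$ up to isomorphism.
For the same reason, a decomposition $N=N_1\oplus N_2$ gives $f\cong f_1\oplus f_2$ with injections $f_i:N_i\to F_i$ whose images lie in $\m F_i$.
If $N_i\ne0$, then $F_i\ne0$ and $\cok f_i\ne0$.
As $M$ is indecomposable, so is $N$.
\end{proof}

\begin{dfn}\label{acyc}
Let $A$ be an {\em acyclic closure} of $k$ over $R$.
It is a DG $R$-algebra resolving $k$, obtained from $R$ by adjoining exterior variables in odd degrees and divided power variables in even degrees.
The number $\eps_j$ of variables of degree $j$ is the $j$th {\em deviation} of $R$.
We use the following three facts.
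\begin{enumerate}[(1)]
\item
(Gulliksen \cite{G}, Schoeller; see \cite[Sections 6.3 and 7.1]{Av}.)
The complex $A$ is a minimal free resolution of $k$.
In particular,
$$
\sum_{i\ge0}\beta_i(k)t^i=\prod_{i\ge1}\frac{(1+t^{2i-1})^{\eps_{2i-1}}}{(1-t^{2i})^{\eps_{2i}}}.
$$
\item
(Gulliksen \cite{G}; see \cite[Lemma 6.3.3]{Av}.)
For each variable $x$ of degree $j$ there is an $R$-linear map $\theta_x:A\to A$ of degree $-j$ such that
$$
\partial\theta_x=(-1)^j\theta_x\partial,\qquad
\theta_x(uv)=\theta_x(u)v+(-1)^{j|u|}u\,\theta_x(v),
$$
with $\theta_x(x)=1$ and $\theta_x(y)=0$ for the other variables $y$ of degree $j$.
\item
(Avramov; see \cite[Corollary 8.2.2]{Av}.)
If $R$ is not a complete intersection, then $\curv k>1$.
\end{enumerate}
We fix the maps $\theta_x$, and denote by $\Pi^j$ the $k$-vector space having as a basis the symbols $\theta_x$ with $|x|=j$.
Thus $\dim_k\Pi^j=\eps_j$.
\end{dfn}

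\begin{lem}\label{growth}
If $1\le\gamma<\curv k$, then the sequence $(\eps_j/\gamma^j)_{j\ge1}$ is unbounded.
In particular, the deviations are unbounded unless $R$ is a complete intersection.
\end{lem}

\begin{proof}
If the sequence is bounded, then $\sum_j\eps_jt^j$ converges for $0\le t<1/\gamma$.
So does the product in Definition \ref{acyc}(1), whence $\curv k\le\gamma$.
For the last assertion take $\gamma=1$.
\end{proof}

\begin{dfn}
A {\em Kronecker module} is a pair of linear maps $U\rightrightarrows W$ between finite dimensional $k$-vector spaces.
The Krull--Schmidt theorem holds for Kronecker modules.
For $m\ge1$ and $\lambda\in k$, let $J_m(\lambda)$ be the $m\times m$ Jordan block with eigenvalue $\lambda$, and let $\K_m(\lambda)$ be the Kronecker module $k^m\rightrightarrows k^m$ given by the identity and $J_m(\lambda)$.
These Kronecker modules are indecomposable and pairwise nonisomorphic.
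\end{dfn}

\section{Attaching free modules to syzygies of the residue field}

Our aim in this section is to produce large indecomposable modules from the syzygies of a single module, by using only extensions and direct summands.
We first introduce the invariant which will tell them apart.

\begin{dfn}
For a minimal complex $G$ we set $\V_i(G)=\H_i(A\otimes G)$.
The augmentation $A\to k$ induces a quasi-isomorphism $A\otimes G\to k\otimes G$, and hence a natural isomorphism
\begin{equation}\label{viso}
\V_i(G)\cong k\otimes G_i.
\end{equation}
The maps $\theta_x\otimes1$ commute with the differential of $A\otimes G$ up to sign.
Extending linearly, each $\theta\in\Pi^j$ gives $k$-linear maps $\theta:\V_i(G)\to\V_{i-j}(G)$, natural with respect to chain maps.

For a module $M$ with minimal free resolution $G$ we set $\V_i(M)=\V_i(G)\cong\Tor_i^R(k,M)$.
Together with the maps $\theta$, these spaces depend only on the isomorphism class of $M$ and are compatible with direct sums.
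\end{dfn}

\begin{lem}\label{act}
Let $G$ and $P$ be minimal complexes, and let $j\ge1$.
\begin{enumerate}[\rm(1)]
\item
There is an isomorphism $\V(G)\otimes_k\V(P)\cong\V(G\otimes P)$ of graded vector spaces, under which each $\theta\in\Pi^j$ acts by
$$
\theta(v\otimes w)=\theta(v)\otimes w+(-1)^{j|v|}v\otimes\theta(w).
$$
\item
If $\theta,\theta'\in\Pi^j$ are linearly independent, then $(\theta,\theta'):\V_j(A)\to\V_0(A)^{\oplus2}=k^2$ is surjective.
\item
Let $x_1,\dots,x_s$ be the variables of degree one, so that the elements $t_h=\partial x_h$ minimally generate $\m$.
Let $g\in G_i$ and write $\partial g=\sum_ht_hg_h$.
Under \eqref{viso}, the map $\theta_{x_h}$ sends the class of $g$ to the class of $-g_h$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider the chain map
$$
(A\otimes G)\otimes(A\otimes P)\to A\otimes G\otimes P,\qquad
(u\otimes g)\otimes(u'\otimes p)\mapsto(-1)^{|g||u'|}uu'\otimes g\otimes p.
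$$
It is compatible with the augmentations.
So the product it induces in homology is identified by \eqref{viso} with the isomorphism $(k\otimes G)\otimes_k(k\otimes P)\cong k\otimes G\otimes P$.
The formula follows from the Leibniz rule for $\theta_x$.

(2) Applying the augmentation to the second factor gives a quasi-isomorphism $A\otimes A\to A\otimes k$ which commutes with the maps $\theta_x\otimes1$.
The differential of $A\otimes k$ is zero.
By Definition \ref{acyc}(2), the $\theta_x$ with $|x|=j$ induce linearly independent linear forms on $A_j\otimes k$.
Hence so do $\theta$ and $\theta'$.

(3) The class of $g$ is represented by a cycle $z=1\otimes g'+\sum_hx_h\otimes c_h+z'$, where $g'-g\in\m G_i$ and $z'\in A_{\ge2}\otimes G$.
The component of $\partial z$ in $A_0\otimes G_{i-1}$ is $\partial g'+\sum_ht_hc_h$, and it is zero.
Since $\partial g'-\partial g\in\m^2G$, we get $c_h\equiv-g_h$ modulo $\m G$.
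Finally, the component of $(\theta_{x_h}\otimes1)(z)$ in $A_0\otimes G_{i-1}$ is $1\otimes c_h$.
\end{proof}

In the next lemma we cut the resolution of $k^m$ at degree $j$, and attach a free module along $m$ elements of $\syz^j(k^m)$.

\begin{lem}\label{attach}
Let $\theta,\theta'\in\Pi^j$ be linearly independent, and let $m\ge1$ and $\lambda\in k$.
There is a minimal complex $P$, concentrated in degrees $0,\dots,j$, such that $\rank P_l\le m\beta_l(k)$ for all $l$ and the Kronecker module $\theta,\theta':\V_j(P)\rightrightarrows\V_0(P)$ is isomorphic to $\K_m(\lambda)$.
\end{lem}

\begin{proof}
Put $F=A^{\oplus m}$, so that $\V_0(F)=k^m$.
By Lemma \ref{act}(2) there is a linear map $\overline\phi:k^m\to\V_j(F)\cong k\otimes F_j$ with $\theta\overline\phi=1$ and $\theta'\overline\phi=J_m(\lambda)$.
Lift it to $\phi:R^m\to F_j$, and set
$$
P=(0\to R^m\xrightarrow{\partial\phi}F_{j-1}\xrightarrow{\partial}\cdots\xrightarrow{\partial}F_0\to0).
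$$
This is a minimal complex, and the bound on the ranks holds as $\beta_j(k)\ge\eps_j\ge2$.
There is a chain map $P\to F$ which is $\phi$ in degree $j$ and the identity in lower degrees.
It induces $\overline\phi$ on $\V_j$ and the identity on $\V_0$.
The assertion follows from the naturality of $\theta$ and $\theta'$.
\end{proof}

We can now prove the proposition on which all our theorems rest.

\begin{prop}\label{key}
Let $X$ be a module and $j\ge1$ an integer with $\beta_j(X)\ne0$.
Assume that
\begin{equation}\label{star}
\text{two linearly independent $\theta,\theta'\in\Pi^j$ vanish on $\V_j(X)$ and on $\V_{2j}(X)$.}
\end{equation}
Put $c=\sum_{l=0}^j\beta_l(k)\beta_{j-l}(X)$.
Then for each $m\ge1$ there is a family $\{Y_\lambda\}_{\lambda\in k}$ of nonfree indecomposable modules with the following properties.
\begin{enumerate}[\rm(1)]
\item
Each $Y_\lambda$ is a direct summand of a module which has a finite filtration with quotients among $X,\syz X,\dots,\syz^jX$.
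\item
One has $m\le\mu(Y_\lambda)\le cm$ for all $\lambda\in k$.
\item
Each isomorphism class occurs as $Y_\lambda$ for at most $c$ values of $\lambda$.
\end{enumerate}
Moreover, condition \eqref{star} is satisfied whenever
\begin{equation}\label{count}
\eps_j\ge\beta_j(X)\bigl(\beta_0(X)+\beta_{2j}(X)\bigr)+2.
\end{equation}
\end{prop}

\begin{proof}
The last assertion follows by counting dimensions in the linear map
$$
\Pi^j\to\Hom_k(\V_j(X),\V_0(X))\oplus\Hom_k(\V_{2j}(X),\V_j(X)).
$$

Fix $m$ and $\lambda$, and let $P$ be as in Lemma \ref{attach}.
Let $G$ be a minimal free resolution of $X$, and put $C=(G\otimes P)_{\ge j}$.
The subcomplexes $(G\otimes P_{\le l})_{\ge j}$ with $0\le l\le j$ filter $C$.
The $l$th quotient is $G_{\ge j-l}\otimes P_l$, placed in degrees at least $j$.
Its only homology is $\syz^{j-l}X\otimes P_l$, in degree $j$.
Therefore $\H_i(C)=0$ for $i>j$, and the module $Z=\H_j(C)$ has a filtration as in (1).
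After lowering degrees by $j$, the complex $C$ is a minimal free resolution of $Z$.
In particular, $\mu(Z)=\rank C_j\le cm$.

For a module $M$, let $\K(M)$ be the Kronecker module $\theta,\theta':\V_j(M)\rightrightarrows\V_0(M)$.
We claim that $\K_m(\lambda)$ is a direct summand of $\K(Z)$.
By \eqref{viso}, the surjection $G\otimes P\to C$ induces isomorphisms on $\V_i$ for $i\ge j$.
Hence $\K(Z)$ is isomorphic to $\V_{2j}(G\otimes P)\rightrightarrows\V_j(G\otimes P)$.
Write $V_i=\V_i(X)$ and $W_l=\V_l(P)$.
By Lemma \ref{act}(1), this Kronecker module is
$$
\bigoplus_{l=0}^jV_{2j-l}\otimes_kW_l\rightrightarrows\bigoplus_{l=0}^jV_{j-l}\otimes_kW_l.
$$
Let $\eta\in\{\theta,\theta'\}$, $v\in V_{2j-l}$ and $w\in W_l$.
Using \eqref{star} and the fact that $\eta(w)=0$ for $l<j$, we get
$$
\eta(v\otimes w)=
\begin{cases}
0&\text{if }l=0,\\
\eta(v)\otimes w\ \in V_{j-l}\otimes_kW_l&\text{if }0<l<j,\\
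(-1)^jv\otimes\eta(w)\ \in V_j\otimes_kW_0&\text{if }l=j.
\end{cases}
$$
Thus $V_j\otimes_kW_j\rightrightarrows V_j\otimes_kW_0$ is a direct summand; a complement is formed by the terms with $l<j$ on the left and those with $l>0$ on the right.
This summand is isomorphic to $\K_m(\lambda)^{\oplus\beta_j(X)}$, and $\beta_j(X)\ne0$.
The claim follows.

Write $Z$ as a direct sum of indecomposable modules.
By the Krull--Schmidt theorem for Kronecker modules, one of them, say $Y_\lambda$, is such that $\K_m(\lambda)$ is a direct summand of $\K(Y_\lambda)$.
Then $\V_j(Y_\lambda)\ne0$, so $Y_\lambda$ is nonfree.
Also $m\le\dim_k\V_0(Y_\lambda)=\mu(Y_\lambda)\le\mu(Z)\le cm$, which shows (2).
Finally, if $\mu(Y)\le cm$, then $\K(Y)$ has a direct summand $\K_m(\lambda)$ for at most $c$ values of $\lambda$.
This shows (3).
\end{proof}

In the simplest situation, the construction produces triangular matrices of the kind used in \cite{CJRSW}.

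\begin{ex}
Let $R=k[x,y,z]/(x^2,y^2,yz,z^2)$ and $X=R/(x)$, and take $j=1$.
Every differential in the minimal free resolution of $X$ is multiplication by $x$.
By Lemma \ref{act}(3), the two basis elements of $\Pi^1$ corresponding to $y$ and $z$ satisfy \eqref{star}.
For $Z$ one obtains the cokernel of the $2m\times2m$ matrix
$$
\begin{pmatrix}xI_m&yI_m+zJ_m(\lambda)\\0&xI_m\end{pmatrix}.
$$
\end{ex}

\section{Indecomposable modules with many generators}

Here we prove Theorems \ref{1-1} and \ref{1-2}.
Both come from the following result, in which $a$ and $b$ may be infinite.

\begin{thm}\label{main}
Let $a,b\in\ZZ_{\ge0}\cup\{\infty\}$, and let $B,j\ge1$ be integers with $\eps_j\ge2B^2+2$.
If $\G_{a+2j,b}$ contains a nonfree module, then $\G_{a,b}$ contains a nonfree indecomposable module $Y$ with $\mu(Y)>B$.
\end{thm}

\begin{proof}
Choose a nonfree indecomposable module $X\in\G_{a+2j,b}$.
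By Lemma \ref{gab}(2) and (3), for each $0\le l\le2j$ the module $\syz^lX$ is nonfree and indecomposable, and it belongs to $\G_{a+2j-l,b+l}\subseteq\G_{a,b}$.
If $\beta_l(X)>B$ for one of these $l$, then we take $Y=\syz^lX$.

Otherwise, we have $\beta_j(X)\ne0$ and
$$
\beta_j(X)\bigl(\beta_0(X)+\beta_{2j}(X)\bigr)+2\le2B^2+2\le\eps_j.
$$
Apply Proposition \ref{key} with $m=B+1$, and put $Y=Y_0$.
Then $Y$ is nonfree and indecomposable, and $\mu(Y)>B$.
The modules $X,\syz X,\dots,\syz^jX$ lie in $\G_{a+j,b}$, which is closed under direct summands and, by Lemma \ref{gab}(1), under extensions.
Hence $Y\in\G_{a+j,b}\subseteq\G_{a,b}$.
\end{proof}

\begin{cor}\label{bt1}
Suppose that $R$ is not a complete intersection and has a nonfree totally reflexive module.
Then both $\mu(-)$ and $\e(-)$ are unbounded on the indecomposable totally reflexive modules.
\end{cor}

\begin{proof}
Let $B\ge1$.
By Lemma \ref{growth} there is an integer $j$ with $\eps_j\ge2B^2+2$.
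Theorem \ref{main} for $a=b=\infty$ gives a nonfree indecomposable totally reflexive module $Y$ with $\mu(Y)>B$.
By Lemma \ref{gab}, the module $\syz Y$ is also indecomposable and totally reflexive.
Since $\e(Y)+\e(\syz Y)=\mu(Y)\e(R)>B$, one of these two modules has multiplicity greater than $B/2$.
\end{proof}

\begin{rem}
In the proof of Theorem \ref{main}, the module $Y$ is built from $X$ by syzygies, extensions and direct summands.
So if $R$ is not a complete intersection, then every resolving subcategory which is contained in $\G_{\infty,0}$ and has a nonfree module has indecomposable modules with arbitrarily many generators.
\end{rem}

For finite values of $a$ and $b$, the theorem takes the following form.

\begin{cor}\label{tf}
Let $n\ge0$ and $B,j\ge1$ be integers with $\eps_j\ge2B^2+2$.
Suppose that $\mu(Y)\le B$ for every indecomposable $n$-torsionfree module $Y$.
Then all modules in $\G_{n+2j,0}$ and in $\G_{0,n+2j}$ are free.
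\end{cor}

\begin{proof}
By transposition it is enough to treat $\G_{n+2j,0}$.
Suppose that this class contains a nonfree module $M$, which we may take indecomposable.
By Lemma \ref{gab}, the module $\syz^nM$ is nonfree and lies in $\G_{2j,n}$.
Theorem \ref{main} for $(a,b)=(0,n)$ now contradicts the assumption.
\end{proof}

Recall that a Cohen--Macaulay local ring has {\em bounded Cohen--Macaulay type} if the multiplicities of its indecomposable maximal Cohen--Macaulay modules are bounded.
Their numbers of generators are then bounded too, as $\mu(M)\le\e(M)$ for such a module $M$.
By a {\em hypersurface} we mean a complete intersection of codimension at most one.

\begin{cor}
\begin{enumerate}[\rm(1)]
\item
Suppose that $\mu(-)$ is bounded on the indecomposable totally reflexive modules.
Then either all of them are free, or $R$ is a hypersurface.
\item
Let $R$ be a Cohen--Macaulay ring of bounded Cohen--Macaulay type which is not a hypersurface.
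Then there is an integer $N$ such that every module $M$ with $\Ext_R^i(M,R)=0$ for all $1\le i\le N$ is free.
\end{enumerate}
\end{cor}

\begin{proof}
Put $d=\dim R$.

(1) By Corollary \ref{bt1} we may assume that $R$ is a complete intersection, and we conclude as in \cite{He}.
The module $\syz^dk$ is totally reflexive.
By Lemma \ref{gab}, each of its indecomposable summands has bounded Betti numbers, and hence so does $k$.
For a complete intersection, $\eps_2$ is the codimension, and Definition \ref{acyc}(1) now forces $\eps_2\le1$.

(2) If $R$ were a complete intersection, then it would be singular and would have nonfree totally reflexive modules, all of them maximal Cohen--Macaulay.
This contradicts (1).
So the deviations are unbounded by Lemma \ref{growth}.
A $d$-torsionfree module is a $d$th syzygy \cite[Theorem (2.17)]{AB}, and hence is maximal Cohen--Macaulay.
Apply Corollary \ref{tf} with $n=d$.
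\end{proof}

\section{Infinite families of totally reflexive modules}

So far we have used only one member of the family in Proposition \ref{key}.
Letting the eigenvalue $\lambda$ vary, we obtain the second Brauer--Thrall property.

\begin{thm}\label{bt2}
Suppose that $k$ is infinite, and let $X$ be a nonfree totally reflexive module satisfying one of the following conditions.
\begin{enumerate}[\rm(1)]
\item
One has $(\curv X)^3<\curv k$.
\item
One has $\curv X<\curv k$ and $\curv X^\ast<\curv k$.
\item
There are a flat local homomorphism $(Q,\q)\to R$ and a $Q$-module $N$ such that $X\cong R\otimes_QN$ and $R/\q R$ has embedding dimension at least two.
\end{enumerate}
Then for infinitely many integers $r$ there are $|k|$ pairwise nonisomorphic indecomposable totally reflexive modules $Y$ with $\mu(Y)=r$.
The same holds with $\e(Y)$ in place of $\mu(Y)$.
\end{thm}

\begin{proof}
By Lemma \ref{gab}, a nonfree totally reflexive module has all its Betti numbers nonzero; in particular, its curvature is at least $1$.
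We first find in each case a nonfree totally reflexive module which satisfies \eqref{star} for some $j$.

(1) Choose $\gamma>\curv X$ with $\gamma^3<\curv k$, and a constant $D$ with $\beta_i(X)\le D\gamma^i$ for all $i$.
The right-hand side of \eqref{count} is at most $(2D^2+2)\gamma^{3j}$.
By Lemma \ref{growth}, the inequality \eqref{count} holds for some $j$.

(2) We may assume that $X$ has no nonzero free summand.
Splice a minimal free resolution of $X$ with the dual of a minimal free resolution of $X^\ast$.
This gives an exact complex $T$ of free modules with $\partial T\subseteq\m T$, all of whose cokernels are totally reflexive, such that $\rank T_i=\beta_i(X)$ and $\rank T_{-i-1}=\beta_i(X^\ast)$ for $i\ge0$.
For $j\ge1$ put $X_j=\cok(T_{1-j}\to T_{-j})$.
Then $\beta_i(X_j)=\rank T_{i-j}$, so for $X_j$ the inequality \eqref{count} reads
$$
\eps_j\ge\beta_0(X)\bigl(\beta_{j-1}(X^\ast)+\beta_j(X)\bigr)+2.
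$$
Choose $\gamma<\curv k$ greater than both $\curv X$ and $\curv X^\ast$.
The right-hand side is at most a constant times $\gamma^j$.
By Lemma \ref{growth}, the inequality holds for some $j$, and we replace $X$ by $X_j$.

(3) By flatness, $X$ has a minimal free resolution $G$ with $\partial G\subseteq\q G$.
Identify $\Pi^1$ with the dual of $\m/\m^2$, so that the $\theta_{x_h}$ form the basis dual to the $t_h$.
By Lemma \ref{act}(3), the linear forms vanishing on $(\q R+\m^2)/\m^2$ act as zero on $\V(X)$.
They form a space whose dimension is the embedding dimension of $R/\q R$.
Hence \eqref{star} holds with $j=1$.

Now fix $m\ge1$, and take $c$ and $\{Y_\lambda\}_{\lambda\in k}$ as in Proposition \ref{key}.
The modules $Y_\lambda$ are totally reflexive by Lemma \ref{gab}.
They fall into $|k|$ isomorphism classes, and $\mu(Y_\lambda)$ takes only finitely many values, all at least $m$.
So some value $r\ge m$ is taken on $|k|$ of these classes.
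As $m$ is arbitrary, the first assertion follows.

For the second, note that $m\le\e(Y_\lambda)+\e(\syz Y_\lambda)\le cm\e(R)$.
Choose $Y'_\lambda\in\{Y_\lambda,\syz Y_\lambda\}$ with $m/2\le\e(Y'_\lambda)\le cm\e(R)$.
By Lemma \ref{gab}, the modules $Y'_\lambda$ are indecomposable and totally reflexive, and each isomorphism class occurs for at most $2c$ values of $\lambda$.
We conclude as before.
\end{proof}

Theorem \ref{1-3} follows.
Indeed, over a non-Gorenstein ring one has $\curv k>1$, so condition (1) holds when the Betti numbers of $X$ are bounded by a polynomial.
If $Q\to R$ is flat and local with $Q$ Gorenstein and $R$ non-Gorenstein, then $R/\q R$ is not Gorenstein, and so its embedding dimension is at least two.
The corollary below lists classes of rings to which this applies.

\begin{cor}
Let $R$ be non-Gorenstein with $k$ infinite.
Then {\rm(BT2)} has an affirmative answer, for both notions of size, in each of the following cases.
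\begin{enumerate}[\rm(1)]
\item
The ring $R$ has an exact zerodivisor or, more generally, a quasi-complete intersection ideal $I$ which is not generated by a regular sequence.
\item
Some module has finite CI-dimension and infinite projective dimension.
\item
One has $\m^3=0$, and there is a nonfree totally reflexive module.
\item
There is a flat local homomorphism $Q\to R$ with $Q$ Gorenstein and not regular.
\end{enumerate}
\end{cor}

\begin{proof}
In the first three cases there is a module of finite G-dimension and infinite projective dimension whose Betti numbers are bounded by a polynomial.
In (1) this is $R/I$, by \cite[1.6 and Theorem 2.5]{AHS}.
In (2) it is the given module, by \cite[Theorems 1.4 and 5.6]{AGP}.
In (3) it is the given module, whose Betti numbers are bounded by \cite[Theorem 3.1]{Y}; see also \cite{CV}.
A high syzygy of such a module is nonfree and totally reflexive, and Theorem \ref{1-3}(1) applies.

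In (4), take a nonfree maximal Cohen--Macaulay $Q$-module $N$.
Then $R\otimes_QN$ is nonfree and totally reflexive, and Theorem \ref{1-3}(3) applies.
\end{proof}

By Theorem \ref{bt2}(2), a counterexample to (BT2) would be a ring over which $\curv(X\oplus X^\ast)=\curv k$ for every nonfree totally reflexive module $X$.
We have not been able to exclude this.
An affirmative answer to the following question would prove (BT2) in full, by the last two paragraphs of the proof of Theorem \ref{bt2}.

\begin{ques}
Let $R$ be a non-Gorenstein local ring with a nonfree totally reflexive module.
Does some nonfree totally reflexive module satisfy \eqref{star} for some $j\ge1$?
\end{ques}

\end{document}
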